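\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\newtheorem{notconv}[thm]{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zm}{Z^{\mathrm{mot}}}
\newcommand{\Zb}{Z^{\mathrm{bir}}}

\begin{document}

\begin{center}
{\bf\large Poles of the birational zeta function\\
of a Newton nondegenerate singularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Biesbrouck, Budur, Nicaise and Veys asked whether every pole of the birational
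zeta function of a reduced polynomial is a pole of its motivic zeta function.
We show that this fails in every dimension $n\geq 3$, and that one isolated
singularity can have arbitrarily many exceptions. We also prove their
birational monodromy conjecture for convenient nondegenerate polynomials with
simplicial Newton polyhedron, in any dimension.
\end{abstract}

\section{Introduction}

The motivic zeta function $\Zm$ of Denef and Loeser \cite{DL} is computed on a
log resolution, where most of the candidate poles cancel. The monodromy
conjecture predicts that those which remain give eigenvalues of monodromy. It
was proved for plane curves by Loeser \cite{Loeser}, for nondegenerate surfaces
by Lemahieu and Van Proeyen \cite{LVP} and Bories and Veys \cite{BV}, and for
simplicial nondegenerate singularities by Larson, Payne and Stapledon
\cite{LPS}.

Biesbrouck, Budur, Nicaise and Veys \cite{BBNV} introduced a birational zeta
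function $\Zb$, computed on a minimal model in place of a resolution, and posed
two questions about a pole $s_0$ of $\Zb$. Their Question 1.5, the
\emph{birational monodromy conjecture}, asks whether $\exp(2\pi i s_0)$ is a
monodromy eigenvalue. Their Question 1.6 asks whether $s_0$ is a pole of $\Zm$.
They proved the local versions of both statements for plane curves. In higher
dimension, the negatives of the \emph{remarkable numbers} are poles of $\Zm$ by
\cite{BDPSZ}. Budur, Shi and Zuo \cite{BSZ} showed that these numbers come from
divisors on the log canonical modification, and that every such divisor gives a
root of the Bernstein--Sato polynomial.

We answer Question 1.6 negatively in all dimensions $n\geq 3$. For instance,
for the isolated singularity
\[
  x^{12}+y^7+z^{12}+xy^3z^4+x^3y^2z^4+x^4yz^5=0,
\]
the number $-4/11$ is a pole of $\Zb$ and not of $\Zm$. The cancellation comes
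from a facet of the Newton polyhedron whose equation is linear in one toric
coordinate. This is the mechanism behind the $B_1$-facets of
\cite{Denef,LVP,BV,LPS}, which are pyramids of height one with base in a
coordinate hyperplane. Here the base lies in the interior of the positive
orthant, and so the corresponding divisor survives on the minimal model.

Question 1.5 therefore cannot be reduced to the monodromy conjecture by
comparing poles. We answer it positively for convenient nondegenerate
polynomials with simplicial Newton polyhedron. We do not settle it in general.

Section~\ref{s:zeta} recalls the two zeta functions and the notion of a pole.

Section~\ref{s:lattice} contains a lemma on generating functions of polyhedra.

Section~\ref{s:newton} expresses both zeta functions of a nondegenerate
polynomial through its Newton polyhedron.

Section~\ref{s:hyper} evaluates two sums attached to general hyperplanes in
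projective space.

Sections~\ref{s:constr} and \ref{s:mono} state the results on Questions 1.6
and 1.5, respectively. The singularity above is worked out in
Section~\ref{s:ex}.

Theorems~\ref{thm:silent}, \ref{thm:exist} and \ref{thm:mono} are proved in
Section~\ref{s:proofs}.

\begin{notconv}
\begin{enumerate}[(i)]
\item
We write $[Z]$ for the class of a complex variety in the Grothendieck ring, and
$\{Z\}$ for the sum of the birational classes of its irreducible components in
the ring $\Z[\mathrm{Bir}_\C]$. In both rings, $L$ is the class of the affine
line, and it is inverted.
\item
We set $\one=(1,\ldots,1)$ and $Q=\one+\R^n_{\geq0}$. A weight $w\in\R^n$ is
regarded as a linear form on exponents, and $\nu(w)=w(\one)$. The standard
basis is $e_1,\ldots,e_n$.
\item
Cones are rational and polyhedral. The relative interior of $C$ is $C^\circ$.
A ray is identified with its primitive generator.
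\item
A \emph{monodromy eigenvalue} of $f$ is an eigenvalue of the monodromy on the
cohomology of the Milnor fiber at some point of $\{f=0\}$. In particular, $1$
is a monodromy eigenvalue.
\end{enumerate}
\end{notconv}

\section{The two zeta functions}\label{s:zeta}

Let $X$ be a smooth quasi-projective variety of dimension $n$, and let $D$ be a
nonzero reduced divisor on $X$. Given a proper birational morphism
$\mu:Y\to X$ with $Y$ normal, write $\mu^*D=\sum N_iE_i$ and let $\nu_i$ be the
log discrepancy of $E_i$ over $X$. Set $E_I=\bigcap_{i\in I}E_i$ and
$E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$.

\begin{definition}
If $\mu$ is a log resolution of $(X,D)$ which is an isomorphism over
$X\setminus D$, then
\[
  \Zm=\sum_{I\neq\emptyset}[E_I^\circ]
      \prod_{i\in I}\frac{L-1}{L^{\nu_i}T^{-N_i}-1}.
\]
Let $\Delta$ be the sum of the strict transform of $D$ and the exceptional
prime divisors. The morphism $\mu$ is a \emph{dlt modification} if
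$(Y,\Delta)$ is dlt and $K_Y+\Delta$ is nef over $X$. In that case
\[
  \Zb=\sum_{I\neq\emptyset}\{E_I\}
      \prod_{i\in I}\frac{L}{L^{\nu_i}T^{-N_i}-1}.
\]
Both series are independent of $\mu$, by \cite{DL} and
\cite[Theorem 1.4]{BBNV}.
\end{definition}

\begin{definition}
Let $\alpha>0$ be rational and let $K$ be either coefficient ring. Denote by
$R_\alpha\subset K((T))$ the subring generated by $K[T,T^{-1}]$ and the series
$(1-L^{-a}T^b)^{-1}$, where $a,b$ are positive integers with $a/b\neq\alpha$.
We say that $-\alpha$ is a \emph{pole} of a series if the series does not lie
in $R_\alpha$. The sign $\equiv$ means equality modulo the additive group
$R_\alpha$.
\end{definition}

\begin{rem}\label{rem:q}
For a real number $q>1$, sending the class of an irreducible variety $Z$ to
$q^{\dim Z}$ defines a ring homomorphism $\Z[\mathrm{Bir}_\C][L^{-1}]\to\R$.
It maps $R_\alpha$ to rational functions of $T$ which are regular at
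$T=q^\alpha$. The poles of $\Zb$ which we construct remain poles, in the
ordinary sense, after this specialization.
\end{rem}

\section{Lattice points in polyhedra}\label{s:lattice}

For $P\subset\R^n$, write $S(P)=\sum_{w\in P\cap\Z^n}\xi^w$, where
$\xi=(\xi_1,\ldots,\xi_n)$ are variables. If $\rho$ is a ray, then
$1-\xi^\rho$ is a prime element of the factorial ring $\Z[\xi^{\pm1}]$. We call
$\rho$ a \emph{denominator} of a rational function if $1-\xi^\rho$ divides its
denominator in lowest terms.

\begin{lemma}\label{lem:lattice}
Let $\lambda_1,\ldots,\lambda_r$ be integral linear forms such that the cone
$C=\{\lambda_i\geq0\text{ for all }i\}$ contains no line. For $b\in\Z^r$, set
$P_b=\{\lambda_i\geq b_i\text{ for all }i\}$.
\begin{enumerate}[(i)]
\item
The product $S(P_b)\prod_\rho(1-\xi^\rho)$, taken over the rays of $C$, is a
Laurent polynomial with integer coefficients.
\item
Let $\rho$ be a ray of $C$. If $b_i=b_i'$ whenever $\lambda_i(\rho)=0$, then
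$\rho$ is not a denominator of $S(P_b)-S(P_{b'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomials $\xi^w$ with $w\in P_b\cap\Z^n$ span a finitely generated graded
module over the polynomial ring with one variable for each ray of $C$. A finite
free resolution gives (i).

For (ii), we may assume that $b'$ is obtained from $b$ by adding $1$ to a
single entry $b_i$, with $\lambda_i(\rho)>0$. The difference is then
$S(P_b\cap\{\lambda_i\leq b_i\})$. By (i), its denominators are rays of the
face $C\cap\{\lambda_i=0\}$, which does not contain $\rho$.
\end{proof}

Part (i) also applies to sets defined with some strict inequalities, since
$\lambda>0$ means $\lambda\geq1$ on the lattice.

\section{Nondegenerate singularities}\label{s:newton}

\begin{block}\label{block:setup}
Let $n\geq2$, and let $f\in\C[x_1,\ldots,x_n]$ vanish at the origin. Its Newton
polyhedron $\Gamma$ is the convex hull of
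$\operatorname{supp}f+\R^n_{\geq0}$. For a face $\tau$, let $f_\tau$ be the sum
of the terms of $f$ with exponent in $\tau$, and let
$V_\tau\subset(\C^*)^n$ be its zero scheme. We always assume that $f$ is
\emph{convenient}, that is, $\Gamma$ meets every coordinate axis, and
\emph{nondegenerate}, that is, $V_\tau$ is smooth for every compact face
$\tau$.

The hypersurface $f=0$ then has at most an isolated singularity at the origin
\cite{Kou}. We let $X\subset\C^n$ be any Zariski open neighbourhood of the
origin in which it has no other singular point, and $D=X\cap\{f=0\}$.
\end{block}

\begin{block}
For $w\in\R^n_{\geq0}$, set $N(w)=\min_{m\in\Gamma}w(m)$. For integral $w$, put
\[
  t_w=L^{\nu(w)}T^{-N(w)},\qquad\text{and put}\qquad t_0=LT^{-1}.
\]
The normal cone $C_\tau$ of a face $\tau$ has dimension $n-\dim\tau$, and its
rays are the normals of the facets containing $\tau$. Since $f$ is convenient,
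the noncompact proper faces lie in coordinate hyperplanes, and the noncompact
facets have normals $e_1,\ldots,e_n$. The \emph{slope} of a compact facet with
normal $w$ is $\nu(w)/N(w)$.

Let $\tau$ be compact. We have $V_\tau\cong H_\tau\times(\C^*)^{n-\dim\tau}$,
where $H_\tau$ is the hypersurface defined by $f_\tau$ in the torus whose
characters are the lattice vectors parallel to $\tau$. The function $N$ is
linear on $C_\tau$, and we define
\[
  S_\tau=\sum_{w\in C_\tau^\circ\cap\Z^n}t_w^{-1},
\]
which is a rational function of $L$ and $T$ by Lemma~\ref{lem:lattice}. A ray
$e_i$ of $C_\tau$ contributes the factor $1-L^{-1}$ to its denominator. There
are at most $n-\dim\tau$ such rays, and there are none if $\tau$ meets $Q$.
Hence, if $\tau$ lies in no facet of slope $\alpha$, then
\begin{equation}\label{eq:regular}
  (L-1)^{n-\dim\tau}S_\tau\in R_\alpha,
  \qquad\text{and}\qquad
  S_\tau\in R_\alpha\ \text{ if }\ \tau\cap Q\neq\emptyset.
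\end{equation}
\end{block}

The first formula below is known, see \cite{Guibert,BV}. The second rests on
the toric description of minimal models of nondegenerate hypersurface
singularities, which goes back to Ishii \cite{Ishii}. We prove both.

\begin{prop}\label{prop:formulas}
With $\tau$ running through the compact faces of $\Gamma$,
\begin{align}
  \Zm={}&[D\setminus\{0\}]\frac{L-1}{t_0-1}\notag\\
   &+\sum_\tau\Big((L-1)^{\dim\tau}-[H_\tau]+[H_\tau]\frac{L-1}{t_0-1}\Big)
     (L-1)^{n-\dim\tau}S_\tau,\label{eq:mot}\\
  \Zb={}&\{D\}\frac{L}{t_0-1}
   +\sum_{\tau\cap Q\neq\emptyset}
     \Big(L^n+\{V_\tau\}\frac{L}{t_0-1}\Big)S_\tau.\label{eq:bir}
\end{align}
\end{prop}

\begin{proof}
Choose a regular projective refinement of the normal fan of $\Gamma$ which does
not subdivide the proper faces of $\R^n_{\geq0}$. The associated toric morphism
$\mu:Y\to\C^n$ is an isomorphism away from the origin. The strict transform
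$\tilde D$ meets all orbits over the origin transversally, so $\mu$ gives a log
resolution of $(X,D)$ \cite{Var}. The exceptional divisors $E_\rho$ correspond
to the \emph{interior} rays, which are those other than $e_1,\ldots,e_n$, and
have numerical data $N(\rho)$ and $\nu(\rho)$.

For a cone $c$ of the refinement, let $O_c$ be its orbit and $\tau_c$ the face
with $c^\circ\subset C_{\tau_c}^\circ$. The orbit lies over the origin if and
only if $\tau=\tau_c$ is compact. In that case
\[
  O_c\cap\tilde D\cong H_\tau\times(\C^*)^{n-\dim\tau-\dim c},
  \qquad
  \prod_{\rho\text{ ray of }c}\frac{1}{t_\rho-1}
   =\sum_{w\in c^\circ\cap\Z^n}t_w^{-1}.
\]
Since $t_{e_i}=L$, the product of the factors $(L-1)/(t_\rho-1)$ over the
interior rays of $c$ equals the product over all its rays. Summing over the
orbits gives \eqref{eq:mot}.

Let $\Delta=\tilde D+\sum_{\rho\text{ interior}}E_\rho$. Then
\[
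  K_Y+\Delta\ \sim\ -\sum_{i=1}^nE_{e_i}
     -\sum_{\rho\text{ interior}}N(\rho)E_\rho.
\]
The sections of the $k$-th multiple of this divisor are spanned by the
monomials $x^m$ with $m/k\in\Gamma\cap Q$. If $c$ is spanned by interior rays,
such a section is nonzero on $O_c$ precisely when $m/k\in\tau_c$. Thus $O_c$
lies outside the stable base locus $B$ of $K_Y+\Delta$ if and only if
$\tau_c\cap Q\neq\emptyset$.

Run the toric minimal model program for $K_Y+\Delta$ over $\C^n$ \cite{FS}. It
changes only the fiber over the origin, and ends with a map
$\phi:Y\dashrightarrow Y'$ for which $K_{Y'}+\Delta'$ is relatively nef, where
$\Delta'=\phi_*\Delta$. Over $X$, the pair $(Y',\Delta')$ is dlt by
\cite[Corollary 3.44]{KM}, so it is a dlt modification.

The map $\phi$ is a local isomorphism exactly at the points outside $B$.
Indeed, the exceptional locus of each step is covered by curves of negative
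degree, and so lies in the stable base locus. Conversely, $K_{Y'}+\Delta'$ is
semiample, as $Y'$ is toric, and its divisible multiples have the same sections
as those of $K_Y+\Delta$.

Each step strictly increases the discrepancies of the divisors centred where it
is not an isomorphism \cite[Lemma 3.38]{KM}. Hence $\phi^{-1}$ is an
isomorphism at the generic point of every stratum of $\Delta'$. It follows that
$\Zb$ can be computed on $Y$, by keeping only the strata of $\Delta$ which are
not contained in $B$.

These strata are the components of $\tilde D$, together with the closures of
$O_c$ and of the components of $O_c\cap\tilde D$, where $c\neq0$ is spanned by
interior rays and $\tau_c$ meets $Q$. The condition on the rays follows from
the one on $\tau_c$. Finally, $\{O_c\}L^{\dim c}=L^n$ and
$\{O_c\cap\tilde D\}L^{\dim c}=\{V_{\tau_c}\}$. This gives \eqref{eq:bir}.
\end{proof}

\section{General hyperplanes}\label{s:hyper}

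For $r\geq1$, let $h_r$ be the class in the Grothendieck ring of the hyperplane
$z_1+\cdots+z_r=0$ in the torus of $\mathbb P^{r-1}$. We have $h_1=0$ and
$h_{r+1}=(L-1)^{r-1}-h_r$, so that
\[
  h_r=L^{-1}\big((L-1)^{r-1}+(-1)^r\big).
\]
The next lemma evaluates the sums attached to $n+1$ general hyperplanes in
$\mathbb P^{n-1}$. The first identity is a form of the classical factorization
of a $p$-adic beta integral into gamma factors.

\begin{lemma}\label{lem:hyper}
Let $t_0,\ldots,t_n$ be variables and let $P=\prod_{i=0}^n(t_i-1)$. With $J$
running through subsets of $\{0,\ldots,n\}$,
\begin{align}
  LP\sum_{|J|\leq n}h_{n+1-|J|}\prod_{i\in J}\frac{L-1}{t_i-1}
   &=(L-1)^n(t_0\cdots t_n-L)+\prod_{i=0}^n(L-t_i),\label{eq:Gmot}\\
  P\sum_{|J|\leq n-1}\ \prod_{i\in J}\frac{1}{t_i-1}
   &=t_0\cdots t_n-1-\sum_{i=0}^n(t_i-1).\label{eq:Gbir}
\end{align}
\end{lemma}

\begin{proof}
Let $K$ be the complement of $J$. The left hand side of \eqref{eq:Gmot} is
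\[
  \sum_{K\neq\emptyset}\Big((L-1)^n+(-1)^{|K|}(L-1)^{n+1-|K|}\Big)
  \prod_{i\in K}(t_i-1).
\]
The two parts of this sum are $(L-1)^n(t_0\cdots t_n-1)$ and
$\prod_i(L-t_i)-(L-1)^{n+1}$. The left hand side of \eqref{eq:Gbir} is
$\sum_{|K|\geq2}\prod_{i\in K}(t_i-1)$, which equals the right hand side.
\end{proof}

\section{Construction}\label{s:constr}

We keep the assumptions of \ref{block:setup}.

\begin{definition}\label{def:silent}
A compact facet $\sigma$ of $\Gamma$, with normal $w$, is \emph{silent} if it
has the following properties.
\begin{enumerate}[(i)]
\item
It is a simplex with vertices $m_1,\ldots,m_n\in Q$, and the vectors
$m_2-m_1,\ldots,m_n-m_1$ form a basis of $\Z^n\cap\ker w$.
\item
There is an integral linear form $\ell$ such that
\[
  \ell(\one)=\ell(m_1)=1,\qquad \ell(m_2)=\cdots=\ell(m_n)=0.
\]
\item
No other compact facet has the same slope as $\sigma$.
\end{enumerate}
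\end{definition}

\begin{thm}\label{thm:silent}
If $\Gamma$ has a silent facet of slope $\alpha$, then $-\alpha$ is a pole of
$\Zb$ and is not a pole of $\Zm$.
\end{thm}

\begin{thm}\label{thm:exist}
Let $n\geq3$ and $k\geq1$. There is a convenient nondegenerate polynomial
$f\in\C[x_1,\ldots,x_n]$, whose zero set in $\C^n$ is singular only at the
origin, and whose Newton polyhedron has at least $k$ silent facets. In
particular, the birational zeta function of $f$ on $\C^n$ has at least $k$
poles which are not poles of its motivic zeta function.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item
The local zeta functions at the origin are obtained by deleting the first term
of \eqref{eq:mot} and of \eqref{eq:bir}. The proofs apply to them without
change.
\item
In the notation of the proof of Proposition~\ref{prop:formulas}, the sections
$x^{m_1},\ldots,x^{m_n}$ of $K_Y+\Delta$ map $E_w$ birationally onto
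$\mathbb P^{n-1}$. The divisor $E_w$ therefore appears on the log canonical
modification, and $-\alpha$ is a root of the Bernstein--Sato polynomial of $f$
by \cite[Theorem 1.3]{BSZ}. Thus the roots found in \cite{BSZ} need not be
poles of $\Zm$.
\item
There are no silent facets when $n=2$. Indeed, write $m_2=gm$ with $m\in Q$
primitive. Condition (ii) gives $m_1=\one+cm$ for an integer $c$. Then either
$m_1-m_2$ or $m_2-m_1$ has nonnegative entries, according as $c\geq g$ or
$c<g$. This is impossible for the ends of a compact edge.
\end{enumerate}
\end{rem}

\section{Monodromy eigenvalues}\label{s:mono}

We say that $\Gamma$ is \emph{simplicial} if all its compact faces are
simplices. The following notions are taken from \cite{LPS}.

\begin{definition}
Let $\tau$ be a compact face. It \emph{contributes to} $\alpha$ if
$\one=\sum_va_vv$ with $\sum_va_v=\alpha$, where $v$ runs through the vertices
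of $\tau$ and $a_v\in\R$. A vertex $A$ of $\tau$ is an \emph{apex} with
\emph{base direction} $j$ if it is the only vertex of $\tau$ whose $j$-th
coordinate is nonzero. The face is $UB_1$ if it has an apex $A$ with exactly
one base direction $j$, and $A_j=1$.
\end{definition}

A compact facet contributes to $\alpha$ if and only if its slope is $\alpha$.

\begin{thm}[{\cite[\S1.4]{LPS}}]\label{thm:LPS}
Let $f$ be nondegenerate with $\Gamma$ simplicial. If some face contributing to
$\alpha$ is not $UB_1$, then $\exp(-2\pi i\alpha)$ is an eigenvalue of the
monodromy of $f$ at points of $D$ arbitrarily close to the origin. \qed
\end{thm}

\begin{thm}\label{thm:mono}
Let $f$ be as in \ref{block:setup}, with $\Gamma$ simplicial. If $s_0$ is a
pole of $\Zb$, then $\exp(2\pi is_0)$ is a monodromy eigenvalue of $f$.
\end{thm}

\section{An example}\label{s:ex}

\begin{example}
Let $f=x^{12}+y^7+z^{12}+xy^3z^4+x^3y^2z^4+x^4yz^5$. Denote by $a,b,c$ the
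exponents of the first three terms, and set
\[
  m_1=(3,2,4),\qquad m_2=(1,3,4),\qquad m_3=(4,1,5).
\]
The compact facets of $\Gamma$ are the following.
\[
\begin{array}{l|c|c|c|c}
  \text{vertices} & w & \nu(w) & N(w) & \text{slope}\\ \hline
  m_1,m_2,m_3 & (1,2,1)    & 4   & 11  & 4/11\\
  a,b,m_2     & (28,48,41) & 117 & 336 & 39/112\\
  a,m_1,m_2   & (4,8,5)    & 17  & 48  & 17/48\\
  a,m_1,m_3   & (6,13,7)   & 26  & 72  & 13/36\\
  a,c,m_3     & (1,3,1)    & 5   & 12  & 5/12\\
  c,m_2,m_3   & (13,25,11) & 49  & 132 & 49/132\\
  b,c,m_2     & (20,12,7)  & 39  & 84  & 13/28
\end{array}
\]
Each row is checked by evaluating $w$ on the six exponents. The list is
complete, because every edge of a listed facet either lies in a coordinate
plane or belongs to two listed facets. The exponents on each compact face are
affinely independent, so $f$ is nondegenerate.

The first facet is silent. Indeed, the cross product of $m_2-m_1$ and $m_3-m_1$
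is the primitive vector $(1,2,1)$, the form $\ell=(1,1,-1)$ satisfies
condition (ii), and the slope $4/11$ occurs only once. By
Theorem~\ref{thm:silent}, the number $-4/11$ is a pole of $\Zb$ and not of
$\Zm$.

Here $\one=m_1-\frac{2}{11}m_2-\frac{5}{11}m_3$. At $L=q$ and $T=q^{4/11}$, the
quantities $t_0,\ldots,t_3$ in the proof below take the values
\[
  q^{7/11},\qquad q,\qquad q^{-2/11},\qquad q^{-5/11}.
\]
The right hand side of \eqref{eq:Gmot} then vanishes, while that of
\eqref{eq:Gbir} equals
\[
  3-q^{7/11}-q^{-2/11}-q^{-5/11}<0.
\]
In agreement with Theorem~\ref{thm:mono}, Varchenko's formula \cite{Var} shows
that each primitive $11$-th root of unity is a monodromy eigenvalue of
multiplicity two. It comes from the first and the sixth facet.
\end{example}

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:silent}]
Let $\sigma$, $w$, $m_i$ and $\ell$ be as in Definition~\ref{def:silent}, and
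write $t=t_w$. Some $m_i$ lies in $Q\setminus\{\one\}$, so $N(w)>\nu(w)$. Thus
$\alpha<1$ and $1/(t_0-1)\in R_\alpha$.

\smallskip\noindent
(i) \emph{Neighbours of $w$.}
Let $\sigma_i$ be the face of $\sigma$ opposite to $m_i$. By
\ref{def:silent}(i), there is an integral weight $w_i$ which is constant on
$\sigma_i$ and is larger by one at $m_i$. After adding a large multiple of $w$,
we have $w_i\in C_{\sigma_i}^\circ$. We take $w_1=\ell+kw$ with $k$ large. Put
\[
  t_i=t_{w_i},\qquad \alpha_i=\nu(w_i)-\alpha N(w_i)\quad(1\leq i\leq n),
  \qquad\alpha_0=1-\alpha.
\]
The function $\nu-\alpha N$ is linear on the two dimensional cone
$C_{\sigma_i}$. It vanishes on the ray $w$, and not on the other ray, by
\ref{def:silent}(iii). Hence all $\alpha_i$ are nonzero and
$1/(t_i-1)\in R_\alpha$.

The sum $w_1+\cdots+w_n$ takes the value $1+\sum_iN(w_i)$ at every vertex of
$\sigma$, so it equals $bw$ for an integer $b$. Furthermore,
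$\nu(w_1)=1+k\nu(w)$ and $N(w_1)=kN(w)$, by \ref{def:silent}(ii). Therefore
\begin{equation}\label{eq:relations}
  t_0t_1\cdots t_n=Lt^b,\qquad t_1=Lt^k.
\end{equation}
In particular, $\alpha_0+\cdots+\alpha_n=1$ and $\alpha_1=1$.

\smallskip\noindent
(ii) \emph{Isolating the pole.}
By \eqref{eq:regular} and \ref{def:silent}(iii), only the faces of $\sigma$
matter modulo $R_\alpha$ in Proposition~\ref{prop:formulas}. These are the
simplices $\tau_I$ with vertices $m_j$, $j\notin I$, where
$I\subsetneq\{1,\ldots,n\}$. All of them meet $Q$.

Fix $I$ and write $C=C_{\tau_I}$. The vectors $w$ and $w_i$, $i\in I$, are part
of a basis of $\Z^n$. They span a cone $c$ with $c^\circ\subset C^\circ$, and
they form a basis of the linear span of $C$. Write a weight in this span as
$u=u_0w+\sum_{i\in I}u_iw_i$. For $j\notin I$ we have $u_i=u(m_i)-u(m_j)$,
which is nonnegative on $C$ and positive on $C^\circ$. Consequently,
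\[
  C^\circ\setminus c^\circ=C^\circ\cap\{u_0\leq0\}.
\]
A ray of $C\cap\{u_0\leq0\}$ is either a ray of $C$ other than $w$, or one of
the $w_i$. The function $\nu-\alpha N$ vanishes on none of these. By
Lemma~\ref{lem:lattice}(i),
\begin{equation}\label{eq:principal}
  S_{\tau_I}\equiv\frac{1}{t-1}\prod_{i\in I}\frac{1}{t_i-1}.
\end{equation}
By \ref{def:silent}(i), the ratios of the monomials of $f_{\tau_I}$ identify
$H_{\tau_I}$ with the hyperplane of Section~\ref{s:hyper} for $r=n-|I|$. So
$[H_{\tau_I}]=h_r$ and $(L-1)^{\dim\tau_I}-[H_{\tau_I}]=h_{r+1}$. Similarly,
$\{V_{\tau_I}\}$ equals $L^{n-1}$ if $r\geq2$, and $0$ if $r=1$.

\smallskip\noindent
(iii) \emph{The motivic zeta function.}
Insert \eqref{eq:principal} in \eqref{eq:mot}. The two terms of the face
$\tau_I$ correspond to the subsets $J=I$ and $J=I\cup\{0\}$ in
\eqref{eq:Gmot}. The only remaining subset is $J=\{1,\ldots,n\}$, which has
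coefficient $h_1=0$. Thus
\[
  \Zm\equiv\frac{L-1}{t-1}\cdot
  \frac{(L-1)^n(t_0\cdots t_n-L)+\prod_{i=0}^n(L-t_i)}
       {L\prod_{i=0}^n(t_i-1)}.
\]
By \eqref{eq:relations}, both $t_0\cdots t_n-L$ and $L-t_1$ are divisible by
$t-1$ in $\Z[L^{\pm1},T^{\pm1}]$. Hence $\Zm\in R_\alpha$.

\smallskip\noindent
(iv) \emph{The birational zeta function.}
In the same way, \eqref{eq:bir} and \eqref{eq:Gbir} give
\[
  \Zb\equiv\frac{L^n}{t-1}\cdot
  \frac{t_0\cdots t_n-1-\sum_{i=0}^n(t_i-1)}{\prod_{i=0}^n(t_i-1)}.
\]
Specialize as in Remark~\ref{rem:q}. At $T=q^\alpha$ we have $t=1$ and
$t_i=q^{\alpha_i}\neq1$. Since $t_0\cdots t_n=t_1=q$ there, the numerator of
the second fraction equals
\[
  n-\sum_{i\neq1}q^{\alpha_i}.
\]
The $n$ exponents in this sum are nonzero and add up to zero. By the inequality
of arithmetic and geometric means, the numerator is strictly negative. The
specialization of $\Zb$ thus has a simple pole at $T=q^\alpha$, and so
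$\Zb\notin R_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\ell=(1,1,-1,0,\ldots,0)$ and $\Lambda=\Z^n\cap\ker\ell$. Then
$\ell(\one)=1$, and $\Lambda$ has the basis
$e_1+e_3,\,e_2+e_3,\,e_4,\ldots,e_n$.

\smallskip\noindent
(i) \emph{The simplices.}
For $1\leq j\leq k$, let $w^j=(j,j+1,1,\ldots,1)$. The values of $w^j$ on the
basis of $\Lambda$ are $j+1,j+2,1,\ldots,1$, so the map
$(\ell,w^j):\Z^n\to\Z^2$ is surjective. Hence $\Z^n\cap\ker w^j$ has a basis
$b_1,\ldots,b_{n-1}$ with $\ell(b_1)=1$ and $\ell(b_i)=0$ for $i>1$. Let
$\delta_j$ be the convex hull of this basis and the origin. Any translate of
$\delta_j$ by a vector of $\Lambda$ satisfies \ref{def:silent}(ii), and it
satisfies \ref{def:silent}(i) if it lies in $Q$.

The restrictions of the $w^j$ to $\Lambda\otimes\R$ are pairwise
nonproportional, so they attain their minima on the unit sphere at distinct
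points. Approximating these points rationally and multiplying by a large
integer, we find $p_j\in\Lambda$ such that $w^j$ is larger than $w^j(p_j)$ on
$\delta_i+p_i$ for all $i\neq j$. Let $\Gamma_0$ be the convex hull of
$\bigcup_j(\delta_j+p_j)+\R^n_{\geq0}$. It has $\delta_j+p_j$ as a facet, with
normal $w^j$.

\smallskip\noindent
(ii) \emph{Separating the slopes.}
Translating $\Gamma_0$ by $p\in\Lambda$ adds $u(p)/\nu(u)$ to $N(u)/\nu(u)$,
for each facet normal $u$. If $u$ and $u'$ are distinct facet normals, then
$u/\nu(u)-u'/\nu(u')$ is a nonzero form which vanishes on $\one$. As $\Lambda$
and $\one$ span $\R^n$, this form does not vanish on $\Lambda$. The vectors
$p\in\Lambda$ with $\Gamma_0+p\subset Q$ are Zariski dense in
$\Lambda\otimes\R$. We can therefore choose one for which the numbers
$N(u)/\nu(u)$ of all facets of $\Gamma=\Gamma_0+p$ are distinct.

Let $\sigma_j=\delta_j+p_j+p$, and let $q_j$ be the point where the affine span
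of $\sigma_j$ meets the diagonal. We have arranged the following.
\begin{quote}
$(*)$\quad For each $j$, the simplex $\sigma_j$ is a facet of $\Gamma$, and it
is the only facet whose affine span contains $q_j$.
\end{quote}

\noindent
(iii) \emph{Making $\Gamma$ convenient.}
We show that $(*)$ is preserved when $\Gamma$ is replaced by the convex hull
$\Gamma'$ of $\Gamma$ and $Me_i+\R^n_{\geq0}$, for all large integers $M$. For
large $M$, each $\sigma_j$ is a facet of $\Gamma'$. Let $H$ be the affine span
of a facet of $\Gamma'$, and suppose that it is not the span of a facet of
$\Gamma$. Then $H$ contains $Me_i$, and $H\cap\Gamma$ is either empty or a face
$R$ of dimension $n-2$.

In the first case, $H$ is a coordinate hyperplane or the hyperplane where the
$i$-th coordinate equals $M$. For large $M$ it contains no $q_j$.

In the second case, $R$ lies in two facets of $\Gamma$, so $q_j$ is not in the
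affine span of $R$. If $q_j\in H$, then $H$ is the hyperplane spanned by $R$
and $q_j$, which is independent of $M$. This hyperplane misses the origin,
since its normal is nonnegative and $q_j$ is positive. It therefore contains
$Me_i$ for at most one $M$. There are only finitely many pairs $(R,j)$, which
proves the claim.

Apply this step for $i=1,\ldots,n$. The resulting polyhedron $\Gamma$ meets all
coordinate axes, and $\sigma_1,\ldots,\sigma_k$ are silent facets. Let $f$ be a
general linear combination of the monomials at its vertices. By Bertini's
theorem, $V_\tau$ is smooth for every face $\tau$, including the noncompact
faces and $\Gamma$ itself. The restriction of $f$ to any nonzero coordinate
subspace is one of the $f_\tau$. Hence the origin is the only singular point of
$f=0$, and Theorem~\ref{thm:silent} applies with $X=\C^n$.
\end{proof}

The last proof follows the strategy of \cite{LPS}, where the fake poles of
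$\Zm$ are removed separately near each group of faces with a common base
direction.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $\alpha>0$ be a rational number such that $\exp(-2\pi i\alpha)$ is not a
monodromy eigenvalue. We must show that $\Zb\in R_\alpha$. We have
$\alpha\neq1$, so $1/(t_0-1)\in R_\alpha$. By Theorem~\ref{thm:LPS}, every face
contributing to $\alpha$ is $UB_1$.

\smallskip\noindent
(i) \emph{Reduction to one vertex.}
Let $\sigma$ be a facet of slope $\alpha$ which meets $Q$. It has an apex $A$
with a base direction $j$ such that $A_j=1$. The $j$-th coordinate is less than
$1$ on $\sigma\setminus\{A\}$, so $\sigma\cap Q=\{A\}$. Let $\mathcal A$ be the
set of vertices obtained in this way.

A face $\tau\subset\sigma$ meets $Q$ if and only if it contains $A$, and then
it contains no other element of $\mathcal A$. If $\tau=\{A\}$, then $V_\tau$ is
empty. If $\tau\supsetneq\{A\}$, then the equation $f_\tau=0$ expresses $x_j$
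as a nonzero Laurent polynomial in the other variables, so
$\{V_\tau\}=L^{n-1}$. By \eqref{eq:regular}, faces which meet $Q$ and lie in no
facet of slope $\alpha$ can be added to or removed from \eqref{eq:bir} at will.
Therefore
\[
  \Zb\equiv L^n\sum_{A\in\mathcal A}
  \Big(S_{\{A\}}+\frac{1}{1-t_0^{-1}}\sum_{\tau\supsetneq\{A\}}S_\tau\Big).
\]
Fix $A\in\mathcal A$ and let $C=C_{\{A\}}$. As $A\in Q$, all proper faces
containing $A$ are compact. Denote by a bar the substitution
$\xi^w\mapsto L^{-\nu(w)}T^{w(A)}$. The bracket above, multiplied by
$1-t_0^{-1}$, equals $\bar S(C)-1-t_0^{-1}\bar S(C^\circ)$. It is thus enough
to prove that
\begin{equation}\label{eq:goal}
  \bar S(C)-t_0^{-1}\bar S(C^\circ)\in R_\alpha.
\end{equation}

\smallskip\noindent
(ii) \emph{Colouring.}
On $C$ we have $\nu(w)-\alpha N(w)=w(u)$, where $u=\one-\alpha A$. Call a ray
or a face of $C$ \emph{critical} if it is orthogonal to $u$. If $C_\tau$ is a
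nonzero critical face, then $u$ is parallel to $\tau$, so $\tau$ contributes to
$\alpha$ and is $UB_1$. Since $A$ has no zero coordinate, it is the only
possible apex of $\tau$. Hence $\tau$ has exactly one base direction $j$, and
$A_j=1$. We call $j$ the \emph{colour} of $C_\tau$. A base direction of a facet
containing $\tau$ is also one of $\tau$, so all rays of $C_\tau$ have colour
$j$.

In the relative interior of each noncritical face of $C$, choose a ray which is
not orthogonal to $u$. Perform star subdivisions at these rays, in order of
decreasing dimension of the faces. Each cone of the resulting fan is spanned by
a critical face $C_0$, possibly zero, and some of the chosen rays. For a colour
$j$, let $U_j$ be the union of the relative interiors of those cones for which
$C_0$ is nonzero of colour $j$. Let $U_0$ be the rest of $C$. By
Lemma~\ref{lem:lattice}(i), the critical denominators of $S(U_j)$ and
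$S(U_j\cap C^\circ)$ have colour $j$, and $S(U_0)$ and $S(U_0\cap C^\circ)$
have no critical denominator.

\smallskip\noindent
(iii) \emph{Cancellation.}
Let $\rho$ be a critical ray of colour $j$, normal to the facet $\sigma$. The
cone $C$ is defined by the inequalities $w(v-A)\geq0$, where $v$ runs through
the vertices adjacent to $A$. Since $A_j=1$, the lattice points of
$C^\circ+e_j$ are those satisfying
\[
  w(v-A)\geq1+(v-A)_j=v_j\qquad\text{for all such }v.
\]
If $\rho(v-A)=0$, then $v\in\sigma$, and so $v_j=0$. By
Lemma~\ref{lem:lattice}(ii), the ray $\rho$ is not a denominator of
$S(C)-\xi^{e_j}S(C^\circ)$. By step (ii), it is then not a denominator of
\[
  G_j=S(U_j)-\xi^{e_j}S(U_j\cap C^\circ)
\]
either. Thus $G_j$ has no critical denominator, and $\bar G_j\in R_\alpha$.

For every colour $j$, the substitution sends $\xi^{e_j}$ to
$L^{-1}T=t_0^{-1}$. The left hand side of \eqref{eq:goal} therefore equals
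\[
  \sum_j\bar G_j+\bar S(U_0)-t_0^{-1}\bar S(U_0\cap C^\circ),
\]
and each term lies in $R_\alpha$.
\end{proof}

\end{document}
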